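\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\ww}{{}^{\omega}\omega}
\newcommand{\roth}{[\omega]^{\omega}}
\newcommand{\Dfin}{\mathfrak{D}_{\mathrm{fin}}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
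\DeclareMathOperator{\acc}{acc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{choice}[thm]{Choice}

\title[Possible values for finite dominance]
{The possible values of the covering number for families which are not finitely dominating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cov(\Dfin)$ be the least number of families, none of them finitely
dominating, which cover the Baire space, and let $\mcf$ be the least cofinality
of an ultrapower of $\w$. We determine all possible simultaneous values of
$\max\{\fb,\fg\}$, $\cov(\Dfin)$, $\mcf$ and $\fd$, and realize them in models of
$\non(\M)=\fg$ and $\cov(\M)=\fc$. In particular, $\cov(\Dfin)$ can be singular,
and the four cardinals can be distinct, with arbitrarily large gaps. We also
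determine all possible simultaneous values of $\fb$, $\cov(\Dfin)$, $\mcf$, $\fd$
and $\fc$.
\end{abstract}

\maketitle

\section{Introduction}

We follow \cite{BlassHBK} for the standard cardinal characteristics; $\M$ and
$\Null$ are the meager and null ideals. A set $Y\sbst\ww$ is \emph{finitely
dominating} when the pointwise maxima of its finite subsets form a dominating
family. The subsets of $\ww$ without this property form the class $\Dfin$, and
$\cov(\Dfin)$ is the least number of members of $\Dfin$ whose union is $\ww$.
All ultrafilters in this paper are nonprincipal ultrafilters on $\w$, and
$$\mcf=\min\{\cof(\ww/\cU):\cU\mbox{ is an ultrafilter}\}.$$
Shelah and Tsaban \cite{ShTb}, using results of Mildenberger \cite{Mil} and Canjar
\cite{Canjar89}, showed that
\begin{equation}\label{known}
\max\{\fb,\fg\}\le\cov(\Dfin)\le\mcf\le\cf(\fd).
\end{equation}
Mildenberger, Shelah and Tsaban \cite{MST} proved that the first inequality can be
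strict. Their main theorem is the consistency of
$$\aleph_1=\non(\M)=\fg<\cov(\Dfin)=\cov(\M)=\fc=\aleph_2.$$

We extend this theorem to every possible assignment of values to the cardinals in
\eqref{known}. Call a quadruple $(\kappa,\mu,\nu,\lambda)$ of cardinals
\emph{admissible} if $\kappa$ and $\nu$ are regular and
$$\aleph_1\le\kappa\le\cf(\mu)\le\mu\le\nu\le\cf(\lambda).$$
In Section \ref{zfc} we show, in ZFC, that
$(\max\{\fb,\fg\},\cov(\Dfin),\mcf,\fd)$ is admissible. There are no other
restrictions.

\begin{thm}\label{main}
Let $(\kappa,\mu,\nu,\lambda)$ be admissible. Assume GCH and, if $\mu$ is singular,
$\square_\mu$. Then some c.c.c.\ forcing extension satisfies
$\mathrm{MA}_{<\kappa}$ and
\begin{gather*}
\fb=\non(\M)=\fg=\kappa,\qquad \cov(\Dfin)=\mu,\\
\mcf=\nu,\qquad \cov(\M)=\fd=\fc=\lambda.
\end{gather*}
\end{thm}

The assumptions on the ground model hold in $L$ \cite{Jensen}. The theorem of
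\cite{MST} is the case $(\aleph_1,\aleph_2,\aleph_2,\aleph_2)$. By the usual
inequalities, our model also gives the value $\kappa$ to $\mathfrak p$,
$\mathfrak h$, $\mathfrak s$, $\add(\Null)$ and $\cov(\Null)$, and the value
$\lambda$ to $\non(\Null)$, $\mathfrak r$, $\mathfrak u$ and $\mathfrak i$.

\begin{cor}
Each of the following is consistent with $\non(\M)=\fg=\aleph_1$, relative to ZFC.
\begin{enumerate}
\item $\cov(\Dfin)=\aleph_{\w_1}$. Thus $\cov(\Dfin)$ need not be regular.
\item $\cov(\Dfin)=\aleph_2$, $\mcf=\aleph_3$ and $\cov(\M)=\fc=\aleph_4$. Thus all
inequalities in \eqref{known} can be strict at once.
\end{enumerate}
\end{cor}

A variant of the model (Theorem \ref{random}) has $\fg=\aleph_1$ and an arbitrary
continuum above $\fd$. It gives all possible values of
$(\fb,\cov(\Dfin),\mcf,\fd,\fc)$.

Apart from \cite{MST}, the closest earlier results concern $\mcf$. Shelah and
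Stepr\=ans \cite{ShSt} obtained $\fb=\aleph_1<\mcf=\aleph_2$. Mildenberger and
Shelah proved the consistency of $\fb^+<\mcf$ in \cite{MS11}, and that of
$\fb=\cf(\mathrm{Sym}(\w))<\mcf$ in \cite{MS21}. The last result is related to the
case $\kappa=\mu<\nu$ of Theorem \ref{main}, since Banakh, Repov\v{s} and Zdomskyy
\cite[Theorem 1.10]{BRZ} bound $\cov(\Dfin)$ from above by a variant of
$\cf(\mathrm{Sym}(\w))$. We know of no earlier model in which $\cov(\Dfin)$ is
singular, or lies strictly between $\max\{\fb,\fg\}$ and $\mcf$.

From \cite{MST} we take the idea of a Hechler forcing which dominates each of the
given functions only on a set read off a Cohen real. We use no oracles. The Cohen
reals are arranged in a tree, in the spirit of Shelah's black boxes, and this keeps
$\non(\M)$ and $\fg$ small. To keep $\cov(\Dfin)$ small we equip the iteration with
$\mu$ direct extension orders, and prove that each name for a real has a Prikry type
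property for almost all of them.

\section{The restrictions in ZFC}\label{zfc}

Write $[f\le g]=\{n:f(n)\le g(n)\}$, and $f\le_\cU g$ if $[f\le g]\in\cU$. For
$A\in\roth$, let $A^+(n)$ be the least member of $A$ greater than $n$.

\begin{lem}[\cite{ShTb}]\label{char}
A cardinal $\tau$ is smaller than $\cov(\Dfin)$ if, and only if, for all
ultrafilters $\cU_\alpha$ and functions $g_\alpha\in\ww$, $\alpha<\tau$, some
$h\in\ww$ satisfies $g_\alpha\le_{\cU_\alpha}h$ for all $\alpha<\tau$.
\end{lem}

The part of the next proposition which concerns $\fb$ was noted in \cite{ShTb}. The
part which concerns $\fg$ refines the argument of \cite[Corollary 2.3]{MST}.

\begin{prop}\label{cofinality}
$\max\{\fb,\fg\}\le\cf(\cov(\Dfin))$.
\end{prop}
\begin{proof}
Let $\mu=\cov(\Dfin)$, and let $(\cU_\alpha,g_\alpha)$, $\alpha<\mu$, admit no $h$
as in Lemma \ref{char}. Write $\mu=\bigcup_{i<\cf(\mu)}S_i$ with $|S_i|<\mu$, and
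choose $h_i$ with $g_\alpha\le_{\cU_\alpha}h_i$ for all $\alpha\in S_i$. The
functions $h_i$ form an unbounded family, so $\fb\le\cf(\mu)$. The families
$$\cG_i=\{A\in\roth:(\forall\alpha\in S_i)\ h_i\le_{\cU_\alpha}A^+\}$$
are closed under almost subsets and have empty intersection. It remains to see that
each $\cG_i$ is groupwise dense.

Given a partition of $\w$ into intervals $[a_n,a_{n+1})$, coarsen it so that
$h_i(k)\le a_{n+2}$ whenever $k<a_{n+1}$. As $Z$ ranges over an almost disjoint
family of size $\fc$, the sets $B_Z=\bigcup_{n\in Z}[a_{2n},a_{2n+2})$ are almost
disjoint. Since $|S_i|<\mu\le\fc$, some $B_Z$ belongs to no $\cU_\alpha$ with
$\alpha\in S_i$. Put $A=\bigcup_{n\in Z}[a_{2n+1},a_{2n+2})$. If
$k\in[a_m,a_{m+1})\sm B_Z$, then $A^+(k)\ge a_{m+2}\ge h_i(k)$. Hence $A\in\cG_i$.
\end{proof}

The cardinals $\fb$, $\fg$ and $\mcf$ are regular and uncountable, so with
\eqref{known} we obtain the following.

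\begin{cor}\label{necessary}
The quadruple $(\max\{\fb,\fg\},\cov(\Dfin),\mcf,\fd)$ is admissible, and so is
$(\fb,\cov(\Dfin),\mcf,\fd)$.\qed
\end{cor}

For the rest of the paper, the ground model $V$ and the cardinals
$\kappa,\mu,\nu,\lambda$ are as in Theorem \ref{main}.

\section{Interlude: An ideal of exceptional sets}

Our cover of the Baire space will be indexed by $\mu$, and each real will belong to
all of its members outside an exceptional set of indices. For regular $\mu$ the
exceptional sets are those of size less than $\mu$. For singular $\mu$ a larger
ideal is needed.

If $I\sbst J$ are ideals, an \emph{antichain in $J/I$} is a subfamily of $J\sm I$ in
which any two distinct members have their intersection in $I$.

\begin{lem}\label{ideal}
There is an ideal $J$ on $\mu$, equal to $[\mu]^{<\mu}$ if $\mu$ is regular, with
the following properties.
\begin{enumerate}
\item $\mu\notin J$, all singletons are in $J$, and $J$ is closed under unions of
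fewer than $\cf(\mu)$ sets.
\item Suppose that $I\sbst J$ is an ideal, $\tau<\mu$ is an infinite cardinal, and
all antichains in $J/I$ have size at most $\tau$. Then there is $s\in J$ such that
$b\sm s\in I$ for all $b\in J$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\mu$ is regular, take for $s$ the union of a maximal pairwise disjoint subfamily
of $J\sm I$.

Assume that $\rho=\cf(\mu)<\mu$. Fix an increasing sequence
$\langle\mu_i:i<\rho\rangle$ of uncountable regular cardinals with supremum $\mu$.
We define $J$ on the set $X=\bigcup_{i<\rho}{}^{\mu_i}\mu_i$, which has size $\mu$.
A subset of $X$ is \emph{bounded} if it is contained in
$X_{<i}=\bigcup_{j<i}{}^{\mu_j}\mu_j$ for some $i<\rho$. By GCH there are $\mu$
bounded sets, so we can list all families of bounded sets as
$\langle K_\alpha:\alpha<\mu^+\rangle$.

Let $T=\prod_{i<\rho}{}^{<\mu_i}\mu_i$. For $t,t'\in T$ write $t\sqsubseteq t'$ if
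$t(i)\sbst t'(i)$ for all large enough $i$, and put
$$[t]=\bigcup_{i<\rho}\{x\in{}^{\mu_i}\mu_i:t(i)\sbst x\}.$$
This set is unbounded, and $t\sqsubseteq t'$ implies that $[t']\sm[t]$ is bounded.
Say that $t$ is \emph{small for} $K$ if, for some $i<\rho$, all bounded subsets of
$[t]\sm X_{<i}$ belong to $K$.

By $\square_\mu$ and the singularity of $\mu$, there are clubs $C_\alpha\sbst\alpha$,
for limit $\alpha<\mu^+$, such that $\otp(C_\alpha)<\mu$ and
$C_\beta=C_\alpha\cap\beta$ for $\beta\in\acc(C_\alpha)$. Here $\acc(C_\alpha)$ is
the set of limit points of $C_\alpha$ below $\alpha$. We construct a
$\sqsubseteq$-increasing sequence $\langle t_\alpha:\alpha<\mu^+\rangle$ in $T$ such
that, for limit $\alpha$,
\begin{equation}\label{coherent}
\beta\in\acc(C_\alpha)\mbox{ and }\mu_i>\otp(C_\alpha)\quad\mbox{imply}\quad
t_\beta(i)\sbst t_\alpha(i).
\end{equation}
Start with any $t_0$. Choose $t_{\alpha+1}\sqsupseteq t_\alpha$ small for $K_\alpha$
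if this is possible, and let $t_{\alpha+1}=t_\alpha$ otherwise.

Let $\alpha$ be a limit. If $\acc(C_\alpha)$ is cofinal in $\alpha$, put
$t_\alpha(i)=\bigcup_{\beta\in\acc(C_\alpha)}t_\beta(i)$ when
$\mu_i>\otp(C_\alpha)$, and $t_\alpha(i)=\emptyset$ for the other $i$. By coherence
and \eqref{coherent}, this is the union of a chain of length less than $\mu_i$, so
$t_\alpha\in T$. Otherwise, take an increasing sequence
$\langle\beta_n:n<\w\rangle$ cofinal in $\alpha$, with
$\beta_0=\max(\acc(C_\alpha)\cup\{0\})$. Put
$t_\alpha(i)=\bigcup_n t_{\beta_n}(i)$ if $t_{\beta_n}(i)\sbst t_{\beta_{n+1}}(i)$
for all $n$, and $t_\alpha(i)=t_{\beta_0}(i)$ if not. As $\rho>\w$, the first
alternative holds for all large $i$. In both cases $t_\alpha$ is an upper bound of
the earlier terms and satisfies \eqref{coherent}.

The ideal
$$J=\{b\sbst X:b\cap[t_\alpha]\mbox{ is bounded for some }\alpha<\mu^+\}$$
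clearly satisfies (1). Let $I$ and $\tau$ be as in (2). We may assume that
$\tau\ge\rho$. Let $K_\alpha$ be the family of bounded members of $I$, and fix $i_0$
with $\mu_{i_0}>\tau$. For $v<\tau^+$, obtain $t^v$ from $t_\alpha$ by appending $v$
to $t_\alpha(i)$ for each $i\ge i_0$. The sets $[t^v]\sm X_{<i_0}$ are pairwise
disjoint. Thus, for each $i<\rho$, at most $\tau$ of them meet $X_{<i}$ in a set
outside $I$. It follows that some $t^v$ is small for $K_\alpha$, and hence so is
$t_{\alpha+1}$. Fix $i_1$ such that all bounded subsets of
$Z=[t_{\alpha+1}]\sm X_{<i_1}$ are in $I$.

For each $\beta<\mu^+$, the complement of $Z\cap[t_\beta]$ is in $J$. If none of
these complements can serve as $s$, there are sets $b_\beta\sbst Z\cap[t_\beta]$ in
$J\sm I$. For each $\beta$ and all large enough $\beta'$, the set
$b_\beta\cap b_{\beta'}$ is a bounded subset of $Z$, and so belongs to $I$. Thinning
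out, we get an antichain of size $\mu^+$ in $J/I$, a contradiction.
\end{proof}

Fix such an ideal. In forcing extensions, $J$ still denotes this ground model
family.

\section{Making $\cov(\Dfin)$ and $\mcf$ large}

We force with a finite support iteration
$\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\Lambda\rangle$ of c.c.c.\ forcing notions,
with limit $\PP=\PP_\Lambda$. Its length $\Lambda=\lambda\cdot\nu$ consists of $\nu$
consecutive blocks of length $\lambda$, so $\cf(\Lambda)=\nu$. We write $p\le q$
when $q$ is stronger than $p$.

The underlying set $Q_\alpha$ of each iterand will be in $V$; only its order is a
name. We may therefore take $\PP_\gamma$ to consist of all finite functions $p$ with
$\dom(p)\sbst\gamma$ and $p(\alpha)\in Q_\alpha$, where $p\le q$ if
$\dom(p)\sbst\dom(q)$ and $q\res\alpha\Vdash p(\alpha)\le q(\alpha)$ for all
$\alpha\in\dom(p)$. A \emph{nice name} for a member of a set $W\in V$ is a function
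from a maximal antichain into $W$, and a nice name for a member of $\ww$ is a
sequence of nice names for natural numbers. A nice $\PP_\gamma$-name is also a nice
name at all later stages. Any fewer than $\nu$ nice $\PP$-names are
$\PP_\gamma$-names for a single $\gamma<\Lambda$.

Two kinds of coordinates, the \emph{marked coordinates} and the \emph{nodes}, carry
the Cohen forcing ${}^{<\w}\w$. The real added at such a coordinate $\eta$ is
$x_\eta\in\ww$. A marked coordinate $\eta$ comes with a function $d_\eta\in V$ from
a member of $J$ into $\w$. A \emph{pattern} is a finite partial function $e$ from
the Cohen coordinates into $\w$. It determines the sets
\begin{align*}
A_e&=\{k\in\w:x_\eta(k)\ne e(\eta)\mbox{ for all }\eta\in\dom(e)\},\\
B_e&=\{\xi<\mu:d_\eta(\xi)=e(\eta)\mbox{ for some marked }\eta\in\dom(e)\}.
\end{align*}
An equation $d_\eta(\xi)=v$ includes the assertion that $\xi\in\dom(d_\eta)$. One
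can keep new numbers out of $A_e$ by continuing any single $x_\eta$,
$\eta\in\dom(e)$, with the constant value $e(\eta)$. If $\zeta$ is a node, a
\emph{pattern at $\zeta$} is a pattern whose domain consists of $\zeta$ and of
marked coordinates above $\zeta$.

\begin{defn}\label{iteration}
We define paths and the iterands by simultaneous recursion. A \emph{path below
$\gamma$} is a function $\pi$ on a set of fewer than $\nu$ nodes below $\gamma$ such
that, for each $\zeta\in\dom(\pi)$, $\pi(\zeta)$ is a nice $\PP_\gamma$-name for a
pattern at $\zeta$ with domain contained in $\gamma$, and $\pi\res\zeta$ is the path
$\pi_\zeta$ attached to $\zeta$ in (c) below. There are four kinds of coordinates.
\begin{enumerate}
\item[(a)] At a \emph{Martin coordinate} $\alpha$, the set $Q_\alpha$ is a nonzero
ordinal below $\kappa$, and its order is forced to be c.c.c.
\item[(b)] A \emph{marked coordinate} $\eta$ carries a function $d_\eta$ as above.
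\item[(c)] A \emph{node} $\zeta$ carries a path $\pi_\zeta$ below $\zeta$, a nice
$\PP_\zeta$-name $\dot g_\zeta$ for a member of $\ww$, and a set $b_\zeta\in J$.
\item[(d)] A \emph{Hechler coordinate} $\delta$ carries a path $\pi_\delta$ below
$\delta$ and a set $s_\delta\in J$ such that, for each $\zeta\in\dom(\pi_\delta)$
and each possible value $e$ of $\pi_\delta(\zeta)$,
\begin{equation}\label{block}
b_\zeta\sm s_\delta\sbst B_e.
\end{equation}
The set $Q_\delta$ consists of all triples $(h,u,F)$, where $h\in{}^{<\w}\w$, the
function $u\in\ww$ is eventually zero, and $F\sbst\dom(\pi_\delta)$ is finite. In
$V^{\PP_\delta}$ we let $(h,u,F)\le(h',u',F')$ if $h\sbst h'$, $u\le u'$ pointwise,
$F\sbst F'$, and for all $k\in[|h|,|h'|)$:
\begin{itemize}
\item $u(k)\le h'(k)$, and
\item $g_\zeta(k)\le h'(k)$ whenever $\zeta\in F$ and $k\in A_{\pi_\delta(\zeta)}$.
\end{itemize}
\end{enumerate}
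\end{defn}

The forcing in (d) is that of \cite[Definition 2.5]{MST}, with an additional
component $u$. It is $\sigma$-centered, since finitely many conditions with the same
$h$ have a common extension. It is dense to lengthen $h$ and to put a given $\zeta$
into $F$. So the generic function $h_\delta\in\ww$ satisfies
\begin{equation}\label{generic}
A_{\pi_\delta(\zeta)}\sbst^*[g_\zeta\le h_\delta]\quad\mbox{for all }
\zeta\in\dom(\pi_\delta).
\end{equation}

\begin{lem}\label{tree}
If $\pi,\pi'$ are paths, $\zeta\in\dom(\pi)\cap\dom(\pi')$ and
$\pi(\zeta)\ne\pi'(\zeta)$, then $\zeta$ is the largest member of
$\dom(\pi)\cap\dom(\pi')$.
\end{lem}
\begin{proof}
A larger common member $\zeta'$ would give
$\pi\res\zeta'=\pi_{\zeta'}=\pi'\res\zeta'$.
\end{proof}

\begin{choice}\label{book}
The \emph{tasks} available at stage $\gamma$ are: the nice $\PP_\gamma$-names for
orders on nonzero ordinals below $\kappa$; the functions $d$ as in (b); the pairs
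$(\pi,\dot g)$ of a path below $\gamma$ and a nice $\PP_\gamma$-name for a member of
$\ww$; and the pairs $(\pi,s)$ of a path below $\gamma$ and a member of $J$ which
satisfy \eqref{block}. There are at most $\lambda$ of them. Indeed,
$|\PP_\gamma|\le\lambda=\lambda^{<\nu}$, and the number of functions $d$ is at most
$\mu^{<\mu}=\mu$ for regular $\mu$, and at most $2^\mu=\mu^+\le\nu$ for singular
$\mu$.

In each block, every task available at the start of the block is assigned to
$\lambda$ coordinates of the appropriate kind. At a Martin coordinate we use the
given order if it is c.c.c.\ at that stage, and a linear order otherwise. The sets
$b_\zeta$ are not part of the tasks. For now they are arbitrary members of $J$; we
shall specify them in Choice \ref{sound}.
\end{choice}

The usual arguments show that $\PP$ is c.c.c.\ and forces $\mathrm{MA}_{<\kappa}$
and $\fc=\lambda$.

By a \emph{measure} we mean a finitely additive probability measure on $P(\w)$ which
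vanishes on finite sets. Ultrafilters are the two-valued measures. General measures
are needed only in Section \ref{last}.

\begin{thm}\label{large}
In $V^\PP$, given fewer than $\mu$ measures and fewer than $\nu$ members of $\ww$,
there is $h\in\ww$ such that $m([f\le h])=1$ for each given measure $m$ and each
given function $f$.
\end{thm}
\begin{proof}
Work first in $V^\PP$, with one measure $m$. For $b\in J$ and $\gamma<\Lambda$, let
$m_\gamma(b)$ be the infimum of $m(\w\sm A_e)$ over all patterns $e$ such that
$b\sbst B_e$ and $\dom(e)$ consists of marked coordinates above $\gamma$. Such
patterns exist by Choice \ref{book}, and $m_\gamma(b)$ is nondecreasing in $\gamma$.
Put $m^*(b)=\sup_{\gamma<\Lambda}m_\gamma(b)$.

The function $m^*$ is monotone, and $m^*(\emptyset)=0$. It is subadditive: given a
pattern for $b$, choose a pattern for $b'$ with its domain further up, and take
their union. Moreover,
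\begin{equation}\label{sum}
\sum_{i<n}m^*(a_i)\le 1\quad\mbox{for pairwise disjoint }a_0,\dots,a_{n-1}\in J.
\end{equation}
For, given $\gamma$, there is a marked $\eta>\gamma$ such that $d_\eta$ has the
value $i$ on $a_i$ for each $i$. The pattern $\{(\eta,i)\}$ shows that
$m_\gamma(a_i)\le m(x_\eta^{-1}\{i\})$, so $\sum_{i<n}m_\gamma(a_i)\le1$.

Thus $I_m=\{b\in J:m^*(b)=0\}$ is an ideal of the ring $J$, and all antichains in
$J/I_m$ are countable. Otherwise, for some $n$, an antichain would have $n$ members
with $m^*>1/n$. Removing their pairwise intersections does not change these values,
contrary to \eqref{sum}.

Now return to $V$. Let $\dot m^j$, $j<\tau$, be names for the given measures, where
$\tau<\mu$ is infinite, and put
$$I=\{b\in J:(\forall j<\tau)\ \Vdash b\in I_{\dot m^j}\}.$$
Let $\mathcal A$ be an antichain in $J/I$. For each $j$, the set
$\mathcal A\sm I_{\dot m^j}$ is forced to be countable. By the c.c.c., it is forced
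to lie in a fixed countable set from $V$. These $\tau$ countable sets cover
$\mathcal A$, so $|\mathcal A|\le\tau$. By Lemma \ref{ideal}, there is $s\in J$ such
that $b\sm s\in I$ for all $b\in J$.

Fix names for the given functions too. List, in a sequence of length $\sigma<\nu$,
all triples $(\dot m,\dot f,\eps)$ consisting of one of our names for a measure, one
of our names for a function, and a positive rational. We choose increasing nodes
$\zeta_i$ and names $\dot e_i$, $i<\sigma$. Suppose that the $i$th triple is
$(\dot m,\dot f,\eps)$. As $i<\cf(\Lambda)$, the function
$\pi^i=\{(\zeta_j,\dot e_j):j<i\}$ is a path below some $\gamma<\Lambda$. Choose a
node $\zeta_i\ge\gamma$ with $\pi_{\zeta_i}=\pi^i$ and $\dot g_{\zeta_i}=\dot f$.

In $V^\PP$ we have $m^*(b_{\zeta_i}\sm s)=0$. So there is a pattern $e$ on marked
coordinates above $\zeta_i$ with $b_{\zeta_i}\sm s\sbst B_e$ and
$m(A_e)>1-\eps/2$. There is also $v\in\w$ with $m(x_{\zeta_i}^{-1}\{v\})<\eps/2$.
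Let $\dot e_i$ be a nice name for such a pattern $e\cup\{(\zeta_i,v)\}$. Then
$\Vdash\dot m(A_{\dot e_i})>1-\eps$.

At the end, $(\pi^\sigma,s)$ is a task available at some stage, so it is assigned to
a Hechler coordinate $\delta$. By \eqref{generic}, $m([f\le h_\delta])>1-\eps$ for
every triple on our list.
\end{proof}

\begin{cor}\label{lower}
In $V^\PP$, $\cov(\Dfin)\ge\mu$ and $\mcf=\nu$.
\end{cor}
\begin{proof}
Theorem \ref{large} and Lemma \ref{char} give $\cov(\Dfin)\ge\mu$ and $\mcf\ge\nu$.
For the remaining inequality we use the argument of Canjar \cite{Canjar88} and
Roitman \cite{Roitman}. Let $\langle\eta_i:i<\nu\rangle$ be an increasing sequence
of Cohen coordinates, cofinal in $\Lambda$. Consider the sets $[f\le x_{\eta_i}]$,
where $i<\nu$ and $f\in\ww\cap V^{\PP_{\eta_i}}$. Finitely many of them with the
same index $i$ have infinitely many common points in each infinite subset of $\w$
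from $V^{\PP_{\eta_i}}$. By induction on the largest index, all their finite
intersections are infinite. If $\cU$ is an ultrafilter containing these sets, then
$\{x_{\eta_i}:i<\nu\}$ is cofinal in $\ww/\cU$.
\end{proof}

\section{Keeping $\non(\M)$ and $\fg$ small}

We need to amalgamate a condition with extensions of its trace on a small elementary
submodel, while controlling what happens at the marked coordinates. Fix
$\gamma\le\Lambda$. For $p\in\PP_\gamma$ and a Hechler coordinate
$\delta\in\dom(p)$, write $p(\delta)=(h^p_\delta,u^p_\delta,F^p_\delta)$.

\begin{defn}
A \emph{promise} of $p$ is a pair $(\delta,\zeta)$ with $\zeta\in F^p_\delta$. It is
\emph{explicit} if $p\res\delta$ decides $\pi_\delta(\zeta)$, and the domain of the
decided pattern $e=e^p_{\delta\zeta}$ is contained in $\dom(p)$. An explicit promise
is \emph{paid at} $\eta\in\dom(e)$ if
$$p\res\delta\Vdash\dot g_\zeta(k)\le u^p_\delta(k)$$
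for every $k<|p(\eta)|$ with $p(\eta)(k)\ne e(\eta)$. A condition is \emph{normal}
if each of its promises is explicit and is paid at all coordinates of its pattern.
\end{defn}

\begin{lem}\label{normal}
The normal conditions are dense in $\PP_\gamma$.
\end{lem}
\begin{proof}
Given $p$, we visit its coordinates in decreasing order. At a coordinate $\alpha$ we
strengthen only the part of the current condition below $\alpha$, and then move to
the largest coordinate of the new condition below $\alpha$. We keep calling the
current condition $p$.

At a Hechler coordinate $\delta$, make all promises $(\delta,\zeta)$ explicit. At a
Cohen coordinate $\eta$, decide $\dot g_\zeta\res|p(\eta)|$ for each of the finitely
many promises $(\delta,\zeta)$ with $\delta>\eta$ and
$\eta\in\dom(e^p_{\delta\zeta})$. This can be done below $\eta$, because
$\zeta\le\eta$ and $\dot g_\zeta$ is a $\PP_\zeta$-name. At a Martin coordinate do
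nothing.

The process stops, since the visited ordinals decrease. Every coordinate of the
resulting condition has been visited, and its value has not changed since the visit.
Finally, increase finitely many values of the functions $u^p_\delta$ to pay all
promises.
\end{proof}

Call $N$ \emph{suitable} if it is an elementary submodel of a large enough
$H(\theta)$, $|N|<\kappa$, $N\cap\kappa\in\kappa$, and $N$ contains $J$ and the
iteration up to $\gamma$ with all its attached data. As $\kappa$ is regular and
uncountable, each name belongs to a suitable model. For $p\in\PP_\gamma$, obtain
$p^N$ by restricting $p$ to $N$ and replacing each $F^p_\delta$ by
$F^p_\delta\cap N$. Then $p^N\in\PP_\gamma\cap N$. Here we use that
$Q_\alpha\sbst N$ for each Martin coordinate $\alpha\in N$.

\begin{lem}\label{amalgam}
Let $N$ be suitable, let all promises of $p\in\PP_\gamma$ be explicit, and let $w$
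be a pattern whose domain consists of marked coordinates in $\dom(p)\sm N$. Assume
that each promise $(\delta,\zeta)$ of $p$ with $\delta\in N$ is paid at $\zeta$, or
at some $\eta\in\dom(w)$ with $w(\eta)=e^p_{\delta\zeta}(\eta)$. Then for each
$r\in\PP_\gamma\cap N$ with $r\ge p^N$ there is $q\ge p,r$ such that:
\begin{enumerate}
\item Each promise of $q$ is a promise of $p$ or of $r$.
\item For $\eta\in\dom(w)$, $q(\eta)$ is $p(\eta)$ followed by copies of $w(\eta)$.
\item For all other marked $\eta\in\dom(p)\sm N$, $q(\eta)=p(\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $w$ to a pattern $w'$ by setting $w'(\zeta)=e^p_{\delta\zeta}(\zeta)$
whenever $(\delta,\zeta)$ is a promise of $p$, $\delta\in N$ and $\zeta\notin N$.
This is well defined. Indeed, if $\delta,\delta'\in N$ gave different values, then
$\pi_\delta(\zeta)\ne\pi_{\delta'}(\zeta)$. By Lemma \ref{tree}, $\zeta$ would be
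definable from $\pi_\delta$ and $\pi_{\delta'}$, and so belong to $N$.

Choose $\ell\in\w$ such that $\ell\ge|h^r_\delta|$ for all Hechler coordinates
$\delta\in\dom(r)$. Note that $\dom(p)\cap\dom(r)=\dom(p)\cap N$. Define $q$ on
$\dom(p)\cup\dom(r)$ as follows. On $\dom(r)$ it agrees with $r$, except that
$$q(\delta)=(h^r_\delta,u^r_\delta,F^r_\delta\cup F^p_\delta)$$
at Hechler coordinates $\delta\in\dom(p)\cap N$. On $\dom(p)\sm N$ it agrees with
$p$, except that for $\eta\in\dom(w')$ we append $\ell$ copies of $w'(\eta)$ to
$p(\eta)$. Items (1)--(3) hold.

We show by induction on $\alpha$ that $q\res\alpha$ extends $p\res\alpha$ and
$r\res\alpha$. Using $r\ge p^N$, the only step which needs an argument is that
$q\res\delta\Vdash p(\delta)\le q(\delta)$ for a Hechler coordinate
$\delta\in\dom(p)\cap N$. As $q\res\delta\ge r\res\delta$, we know that
$q\res\delta\Vdash p^N(\delta)\le r(\delta)$. So it remains to consider
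$\zeta\in F^p_\delta\sm N$ and $k\in[|h^p_\delta|,|h^r_\delta|)$.

Put $e=e^p_{\delta\zeta}$. The promise $(\delta,\zeta)$ is paid in $p$ at some
$\eta\in\dom(w')$ with $w'(\eta)=e(\eta)$. We have $\eta<\delta$ and
$k<\ell\le|q(\eta)|$. If $q(\eta)(k)=e(\eta)$, then $q\res\delta$ forces
$k\notin A_e$, and nothing is required. Otherwise $k<|p(\eta)|$ and
$p(\eta)(k)\ne e(\eta)$. Since $q\res\delta\ge p\res\delta$, we get
$$q\res\delta\Vdash\dot g_\zeta(k)\le u^p_\delta(k)\le h^r_\delta(k).$$
The second inequality holds because $u^p_\delta$ was retained in $p^N$.
\end{proof}

\begin{lem}\label{luzin}
In $V^\PP$, each meager subset of $\ww$ contains $x_\eta$ for fewer than $\kappa$
marked coordinates $\eta$.
\end{lem}
\begin{proof}
It suffices to treat nowhere dense sets. Let $\dot O$ be a name for a dense open
subset of ${}^{<\w}\w$, and take a suitable $N$ (for $\gamma=\Lambda$) with
$\dot O\in N$. We show that for each marked $\eta\notin N$, it is forced that
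$x_\eta$ has an initial segment in $\dot O$.

Let $p$ be normal, with $\eta\in\dom(p)$. By elementarity there are $r\ge p^N$ in
$N$ and $t\supseteq p(\eta)$ such that $r\Vdash t\in\dot O$. Lemma \ref{amalgam},
with $w=\emptyset$, gives $q\ge p,r$ with $q(\eta)=p(\eta)$. Extend $q(\eta)$ to
$t$.
\end{proof}

\begin{cor}\label{small}
In $V^\PP$, $\fb=\non(\M)=\fg=\kappa$ and $\cov(\M)=\fd=\fc=\lambda$.
\end{cor}
\begin{proof}
There are $\lambda$ marked coordinates, so Lemma \ref{luzin} gives
$\non(\M)\le\kappa$ and $\cov(\M)\ge\lambda$. By $\mathrm{MA}_{<\kappa}$, we have
$\fb,\fg\ge\kappa$. As $\fb\le\non(\M)$ and $\cov(\M)\le\fd\le\fc=\lambda$, only
$\fg\le\kappa$ remains (compare \cite[Lemma 5.1]{MST}).

Take disjoint sets $L_i$, $i<\kappa$, each consisting of $\kappa$ marked
coordinates, and put
$$\cG_i=\{A\in\roth:(\exists\eta\in L_i)\ A\sbst^*x_\eta^{-1}\{0\}\}.$$
Given an interval partition, comeager many $x\in\ww$ vanish on infinitely many of
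its intervals. So $\cG_i$ is groupwise dense, by Lemma \ref{luzin}. For $A\in\roth$
the set $\{x:A\sbst^*x^{-1}\{0\}\}$ is meager. By the same lemma, $A$ does not
belong to all $\cG_i$.
\end{proof}

\section{Keeping $\cov(\Dfin)$ small}

We now use the freedom to choose the sets $b_\zeta$. Each $\xi<\mu$ prescribes a way
of continuing some of the marked Cohen reals, namely with the constant values
$d_\eta(\xi)$. The $\xi$th member of our cover will consist of the functions which
can be decided without departing from this prescription.

\begin{defn}
Let $\xi<\mu$, $\gamma\le\Lambda$ and $p,q\in\PP_\gamma$.
\begin{enumerate}
\item $p\le_\xi q$ means that $p\le q$ and, for each marked $\eta\in\dom(p)$ with
$\xi\in\dom(d_\eta)$, the sequence $q(\eta)$ is $p(\eta)$ followed by zero or more
copies of $d_\eta(\xi)$.
\item A promise $(\delta,\zeta)$ of $p$ is \emph{$\xi$-safe} if it is explicit and,
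in case $\xi\in b_\zeta\sm s_\delta$, it is paid at a marked $\eta$ with
$d_\eta(\xi)=e^p_{\delta\zeta}(\eta)$. The conditions in $\PP_\gamma$ all of whose
promises are $\xi$-safe form the set $\PP^\xi_\gamma$.
\item A $\PP_\gamma$-name $\dot f$ for a member of $\ww$ is \emph{$\xi$-free in
$\PP_\gamma$} if for all $p\in\PP^\xi_\gamma$ and $n\in\w$, some
$q\in\PP^\xi_\gamma$ with $p\le_\xi q$ decides $\dot f\res n$.
\end{enumerate}
\end{defn}

The relation $\le_\xi$ is transitive.

\begin{lem}\label{safe}
\mbox{}
\begin{enumerate}
\item Each normal condition in $\PP_\gamma$ belongs to $\PP^\xi_\gamma$.
\item If $p\le_\xi q$, then each $\xi$-safe promise of $p$ is a $\xi$-safe promise
of $q$.
\item Let $p\in\PP^\xi_\gamma$ and $\beta<\gamma$. Then
$p\res\beta\in\PP^\xi_\beta$. If $p\res\beta\le_\xi q\in\PP^\xi_\beta$, then
$p\le_\xi q\cup(p\res[\beta,\gamma))\in\PP^\xi_\gamma$.
\end{enumerate}
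\end{lem}
\begin{proof}
Item (1) follows from \eqref{block}. For (2), an explicit promise stays explicit,
with the same pattern $e$. If $d_\eta(\xi)=e(\eta)$, then $q(\eta)$ has no new
entries different from $e(\eta)$. As $u^p_\delta\le u^q_\delta$, a promise paid at
$\eta$ stays paid there. Item (3) follows from (2), since the safety of
$(\delta,\zeta)$ depends only on the coordinates up to and including $\delta$.
\end{proof}

\begin{lem}\label{prikry}
Let $\gamma\le\Lambda$. Assume that for each node $\zeta<\gamma$ and each
$\xi\in\mu\sm b_\zeta$, the name $\dot g_\zeta$ is $\xi$-free in $\PP_\zeta$. Then
for each $\PP_\gamma$-name $\dot f$ for a member of $\ww$, there is $b\in J$ such
that $\dot f$ is $\xi$-free in $\PP_\gamma$ for all $\xi\in\mu\sm b$.
\end{lem}
\begin{proof}
Take a suitable $N$ with $\dot f\in N$, and let $b=\bigcup(J\cap N)$. As
$|N|<\kappa\le\cf(\mu)$, we have $b\in J$. Fix $\xi\in\mu\sm b$. Then $\xi$ lies in
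none of the sets $\dom(d_\eta)$, $b_\zeta$, $s_\delta$ whose index is in $N$. Let
$p\in\PP^\xi_\gamma$ and $n\in\w$ be given.

We first find $p'\in\PP^\xi_\gamma$ with $p\le_\xi p'$, in which each promise
$(\delta,\zeta)$ with $\xi\notin b_\zeta$ is paid at $\zeta$. Start with $p'=p$.
Visit, in decreasing order, the nodes $\zeta$ in the domain of the current condition
$p'$ for which $\xi\notin b_\zeta$. At such a node, use the assumption to replace
$p'\res\zeta$ by a $\le_\xi$-extension in $\PP^\xi_\zeta$ which decides
$\dot g_\zeta\res|p'(\zeta)|$. Then move to the largest such node below $\zeta$ in
the new domain. By Lemma \ref{safe}(3), each step is a $\le_\xi$-extension within
$\PP^\xi_\gamma$. After finitely many steps, all these nodes of the resulting
condition have been visited, and their values have not changed since their visits.
Increasing finitely many values of the functions $u^{p'}_\delta$ gives the desired
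$p'$.

Define $w(\eta)=d_\eta(\xi)$ for all marked $\eta\in\dom(p')$ with
$\xi\in\dom(d_\eta)$. None of these $\eta$ is in $N$. Consider a promise
$(\delta,\zeta)$ of $p'$ with $\delta\in N$. If $\xi\notin b_\zeta$, it is paid at
$\zeta$. Otherwise $\xi\in b_\zeta\sm s_\delta$, and by safety it is paid at some
$\eta\in\dom(w)$ with $w(\eta)=e^{p'}_{\delta\zeta}(\eta)$. Thus Lemma \ref{amalgam}
applies to $p'$ and $w$.

By elementarity and Lemma \ref{normal}, there is a normal $r\ge(p')^N$ in $N$ which
decides $\dot f\res n$. Let $q\ge p',r$ be given by Lemma \ref{amalgam}. Then $q$
decides $\dot f\res n$, and $p'\le_\xi q$. The promises of $q$ which come from $p'$
are $\xi$-safe, by Lemma \ref{safe}(2). A promise $(\delta,\zeta)$ which comes from
$r$ is explicit and has $\zeta\in N$. Hence $\xi\notin b_\zeta$, and it is
$\xi$-safe too. So $q\in\PP^\xi_\gamma$.
\end{proof}

\begin{choice}\label{sound}
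When the recursive construction reaches a node $\zeta$, choose $b_\zeta\in J$ such
that $\dot g_\zeta$ is $\xi$-free in $\PP_\zeta$ for all $\xi\in\mu\sm b_\zeta$.
This is possible by Lemma \ref{prikry} with $\gamma=\zeta$, which involves only the
part of the iteration already constructed.
\end{choice}

\begin{thm}\label{upper}
With this choice, $V^\PP\models\cov(\Dfin)\le\mu$.
\end{thm}
\begin{proof}
In $V^\PP$, for $\xi<\mu$, let $Y_\xi$ be the set of interpretations of the nice
names which are $\xi$-free in $\PP$. By Lemma \ref{prikry} with $\gamma=\Lambda$,
and since $\mu\notin J$, the sets $Y_\xi$ cover $\ww$. We show that each of them is
in $\Dfin$.

Fix $\xi$ and a marked coordinate $\eta$ with $d_\eta=\{(\xi,0)\}$. Let $\dot C$
name the infinite set $\{k:x_\eta(k)\ne0\}$. It suffices to show that, for
$\xi$-free names $\dot f_1,\dots,\dot f_j$, it is forced that
$$\max\{\dot f_1(n),\dots,\dot f_j(n)\}<\dot C^+(n)$$
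for infinitely many $n$.

Let $p$ be normal with $\eta\in\dom(p)$, and let $n\ge|p(\eta)|$ be arbitrary. By
Lemma \ref{safe}(1), $p\in\PP^\xi_\Lambda$. Applying freeness $j$ times, we find $q$
with $p\le_\xi q$ which decides $\dot f_1(n),\dots,\dot f_j(n)$. All entries of
$q(\eta)$ from position $|p(\eta)|$ on are zero. Append more zeros, until the length
exceeds $n$ and all the decided values. The resulting condition extends $p$ and
forces the displayed inequality.
\end{proof}

Corollaries \ref{lower} and \ref{small} and Theorem \ref{upper} together prove
Theorem \ref{main}.

\section{Making $\fc$ large}\label{last}

Since Theorem \ref{large} covers all measures, the values of $\cov(\Dfin)$ and
$\mcf$ survive the addition of random reals.

\begin{thm}\label{random}
Under the assumptions of Theorem \ref{main}, let $\chi\ge\lambda$ be a cardinal of
uncountable cofinality. Then some c.c.c.\ forcing extension satisfies
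$$\fg=\aleph_1,\quad\fb=\kappa,\quad\cov(\Dfin)=\mu,\quad\mcf=\nu,\quad
\fd=\lambda,\quad\fc=\chi.$$
\end{thm}
\begin{proof}
Force over $W=V^\PP$ with the measure algebra of ${}^\chi2$. As
$\chi^{\aleph_0}=\chi$ in $W$, we get $\fc=\chi$. For each name $\dot f$ for a
member of $\ww$ there is $f'\in W$ with $\Vdash\dot f\le^*f'$. Hence $\fb$ and $\fd$
are unchanged. For the same reason, the $\le^*$-downward closures of the sets
$Y_\xi$ cover the new Baire space and are not finitely dominating. Also, any
ultrafilter extending the one found in Corollary \ref{lower} has an ultrapower of
cofinality at most $\nu$. Thus $\cov(\Dfin)\le\mu$ and $\mcf\le\nu$.

A name $\dot\cU$ for an ultrafilter defines a measure in $W$, whose value at $A$ is
the probability that $A\in\dot\cU$. Given fewer than $\mu$ such names and fewer than
$\nu$ names $\dot f$, apply Theorem \ref{large} to these measures and to the
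functions $f'$. The resulting $h$ is forced to satisfy $\dot f\le_{\dot\cU}h$ for
all the given names. So $\cov(\Dfin)\ge\mu$ and $\mcf\ge\nu$.

Finally, $\fg=\aleph_1$ follows from an argument of Blass \cite{Blass89}. Split
$\chi$ into $\aleph_1$ infinite pieces, and for $i<\w_1$ let $W_i$ be the extension
of $W$ by the generic on the first $i$ pieces. Each real lies in some $W_i$, and no
$W_i$ contains all reals. Let $\cG_i$ consist of the sets in $\roth$ with no
infinite subset in $W_i$. These families are closed under almost subsets and have
empty intersection. Given $i$ and an interval partition, take $j\ge i$ such that the
partition is in $W_j$, and index it there as
$\langle E_t:t\in{}^{<\w}2\rangle$. Pick $y\in{}^\w2\sm W_j$. Each infinite subset
of $A=\bigcup_nE_{y\res n}$, together with the indexed partition, computes $y$. So
$A\in\cG_i$, and $\cG_i$ is groupwise dense.
\end{proof}

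By Corollary \ref{necessary} and K\"onig's theorem, the conditions imposed here on
the values of $\fb$, $\cov(\Dfin)$, $\mcf$, $\fd$ and $\fc$ are necessary. All our
models have $\fg=\fb$ or $\fg=\aleph_1$. We do not determine which other pairs
$(\fb,\fg)$ are compatible with prescribed values of the remaining cardinals.

\end{document}
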